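# Relativistic Non-Heisenbergian Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stronger symmetry can constrain a parameter that a weaker one leaves free. With Galilean symmetry, quantum mechanics without a position operator has a minimal position uncertainty $l_0$ that may take any value, including zero. Here we solve the corresponding problem for Poincaré symmetry. We determine all covariant position observables of a massive spinless particle that remain normalized when a surface of simultaneity is bent. Neither a probability current nor any smoothness is assumed. The observables correspond one-to-one to the probability measures on a half-line, through an explicit formula. All of them have $l_0\ge\sqrt3\,\hbar/2mc$ and obey the sharp three-dimensional relation $\Delta x\,\Delta p>\sqrt{9\hbar^2/4+2l_0^2(\Delta p)^2}$. Moreover, the probability of finding the particle in a ball of radius $R$ never exceeds $2(mcR/\hbar)^2$, and the constant 2 is optimal. Every Galilean model is recovered as $c\to\infty$.

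## 1 Introduction

There are two reasons to study relativistic position measurements through positive-operator-valued measures (POVMs). First, the localized states of the Newton–Wigner operator [1] spread faster than light, and so do strictly localized states of positive energy in general [2]. Second, the non-relativistic POVM theory contains a length that its symmetry does not fix. Kazemi and Jafari [3] dropped the position operator and showed that Galilean symmetry allows exactly the densities

$$
\rho(\mathbf x)=\int f(|\mathbf p-\mathbf k|)\,\phi(\mathbf p)\phi^*(\mathbf k)\,e^{i(\mathbf p-\mathbf k)\cdot\mathbf x/\hbar}\,d^3p\,d^3k,\qquad
(2\pi\hbar)^3f(q)=\int_0^\infty\frac{\sin(\varrho q/\hbar)}{\varrho q/\hbar}\,d\alpha(\varrho). \tag{1}
$$

Here $\alpha$ is any probability measure, by Schoenberg's theorem [4]. They deduced

$$
\Delta x_j\,\Delta p_j\ge\sqrt{\hbar^2/4+l_0^2(\Delta p_j)^2}, \tag{2}
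$$

with $l_0$ a free parameter, and left the relativistic case open.

Part of the relativistic problem has a long history. Gerlach, Gromes and Petzold [5] showed that a covariant conserved current of a spinless particle is fixed by one form factor $g$. Positivity of the density is then an implicit condition on $g$, and its solutions give the so-called causal kernels. A power-law family of solutions was found in [5, 6], and a positive current in one space dimension appears in [7]. The most detailed analysis is due to Castrigiano [8]. He solved the one-dimensional problem and proved that, in three dimensions, one member of the power-law family dominates every solution. The resulting POVMs have since been extended to Cauchy surfaces [9] and, for sufficiently smooth $g$, to all achronal sets [10, 11]. These constructions start from a current. To our knowledge, it has not been shown that a current must exist, and the three-dimensional causal kernels have not been determined.

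The aim of this work is to settle both points, and so to obtain the relativistic counterparts of Eqs. (1) and (2). In Section 2 we give the general position probability density. In Section 3 we derive the sharp uncertainty relation and a lower bound on $l_0$. In Section 4 we bound the probability of finding the particle in a small region. Section 5 treats the non-relativistic limit, and Section 6 gives a summary. The longer derivations are in three appendices.

## 2 Probability density and Poincaré symmetry

We consider a free particle of mass $m>0$ and spin zero. We set $\hbar=c=m=1$ in derivations and restore the Compton length $\lambda=\hbar/mc$ in the results. Four-momenta are $p=(E_p,\mathbf p)$ with $p\cdot p=1$, and we write $p\cdot k=\cosh r$. States are functions $\psi\in L^2(d^3p/E_p)$, on which the proper orthochronous Poincaré group acts by

$$
(U(b,\Lambda)\psi)(p)=e^{ib\cdot p}\,\psi(\Lambda^{-1}p).
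$$

We put $\phi=\psi/\sqrt{E_p}$ and $\mathcal F\phi(\mathbf x)=(2\pi)^{-3/2}\int\phi\,e^{i\mathbf p\cdot\mathbf x}d^3p$, so that $|\mathcal F\phi|^2$ is the Newton–Wigner density. Let $\mathcal D$ be the dense invariant space of continuous $\psi$ with compact support.

A position observable assigns an operator $\hat Q(\Omega)$ to each Borel subset $\Omega$ of each spacelike hyperplane. We require three properties.

- **(P1)** On each spacelike hyperplane, $\hat Q$ is a normalized POVM.
- **(P2)** $U(h)\hat Q(\Omega)U(h)^\dagger=\hat Q(h\Omega)$ for every Poincaré transformation $h$.
- **(P3)** Let a continuous surface $t=\tau(\mathbf x)$ consist of finitely many flat polyhedral pieces $\Omega_i$ with $|\nabla\tau|<1$, and coincide with a hyperplane outside a bounded region. Then $\sum_i\hat Q(\Omega_i)=1$.

The points of such a surface are mutually spacelike, so it is as good a choice of "now" as a hyperplane. (P3) says that the particle is found on it with probability one. This is a weak form of the normalization required in [9, 10]. In particular, every covariant achronal localization in the sense of [10] satisfies (P1)–(P3).

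Our main result is the following.

*The observables satisfying (P1)–(P3) are in one-to-one correspondence with the probability measures $\mu$ on $[0,\infty)$. For $\psi\in\mathcal D$, the probability $\langle\psi|\hat Q(\Omega)|\psi\rangle$ is the flux through $\Omega$ of the current*

$$
J^\nu(x)=\frac1{(2\pi)^3}\int\frac{(p+k)^\nu}{2}\,g(p\cdot k)\,\psi(p)\psi^*(k)\,e^{-i(p-k)\cdot x}\,\frac{d^3p\,d^3k}{E_pE_k}, \tag{3}
$$

*where*

$$
g=\int_0^\infty g_a\,d\mu(a) \tag{4}
$$

*and*

$$
g_a(\cosh r)=\frac{\int_0^r\cosh\frac\theta2\,\cos a\theta\,d\theta}{\sinh r\,\cosh^2\frac r2}
=\frac{2\sinh\frac r2\cos ar+4a\cosh\frac r2\sin ar}{(1+4a^2)\sinh r\,\cosh^2\frac r2}. \tag{5}
$$

Appendix A shows that (P1)–(P3) force the form (3), with a real measurable $g$. Appendix B shows that positivity then forces the form (4). Here we prove the converse and the uniqueness of $\mu$.

Let $n=(1,\boldsymbol\omega)$ be a null vector, with $\boldsymbol\omega$ on the unit sphere. We use the identity

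$$
\frac{(p+k)^\nu}{2}\,g_a(p\cdot k)=\int\frac{d\omega}{4\pi}\,\frac{n^\nu}{(n\cdot p)^{3/2}(n\cdot k)^{3/2}}\,\cos\Big(a\ln\frac{n\cdot k}{n\cdot p}\Big). \tag{6}
$$

The integrand is homogeneous of degree $-2$ in $n$, so the integral is Lorentz covariant. It therefore suffices to check Eq. (6) in the frame where $p,k=(\cosh\frac r2,\pm\sinh\frac r2\,\mathbf e)$. There the spatial part is odd under $\boldsymbol\omega\to-\boldsymbol\omega$ and vanishes. In the time component we substitute $\tanh\frac\theta2=\tanh\frac r2\;\mathbf e\cdot\boldsymbol\omega$, which gives

$$
\frac{n\cdot k}{n\cdot p}=e^\theta,\qquad
(n\cdot p)(n\cdot k)=\frac{\cosh^2\frac r2}{\cosh^2\frac\theta2},\qquad
\frac{d\omega}{4\pi}\to\frac{\coth\frac r2\,d\theta}{4\cosh^2\frac\theta2},
$$

with $-r\le\theta\le r$. The integral becomes $\cosh\frac r2\;g_a(\cosh r)$, as required.

From now on, in integrals over the whole real line, $\mu$ is divided equally between $a$ and $-a$. Equation (6) turns the current into a sum of lightlike currents with positive weights:

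$$
J^\nu(x)=\int_{\mathbb R}d\mu(a)\int\frac{d\omega}{4\pi}\,n^\nu\,|\Phi_{\omega,a}(x)|^2,\qquad
\Phi_{\omega,a}(x)=\int\frac{(n\cdot p)^{-3/2+ia}\,\psi(p)\,e^{-ip\cdot x}}{(2\pi)^{3/2}}\,\frac{d^3p}{E_p}. \tag{7}
$$

The powers of $n\cdot p$ are the familiar plane waves of hyperbolic space [12], with real part of the exponent $-3/2$ in place of $-1$. At $t=0$ the density is

$$
\rho(\mathbf x)=\int_{\mathbb R}d\mu(a)\int d\omega\,\Big|\mathcal F\big[\sqrt{w_\omega}\,(n\cdot p)^{ia}\phi\big](\mathbf x)\Big|^2,\qquad
w_\omega(\mathbf p)=\frac1{4\pi E_p\,(n\cdot p)^3}. \tag{8}
$$

Setting $k=p$ in Eq. (6) gives $\int w_\omega\,d\omega=1$. By Plancherel's theorem, Eq. (8) therefore defines a normalized POVM, and the formula holds for all states. Since the current (3) is covariant, (P1) and (P2) follow. The current is also conserved, because $(p+k)\cdot(p-k)=0$. The divergence theorem, applied to the bounded region between a bent surface and its hyperplane, then gives (P3).

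Finally, Eqs. (4) and (5) can be inverted:

$$
\int_0^\infty\cos(ar)\,d\mu(a)=\frac1{\cosh\frac r2}\,\frac d{dr}\Big[\sinh r\,\cosh^2\tfrac r2\;g(\cosh r)\Big]. \tag{9}
$$

Hence $\mu$ is unique, and the $g_a$ are exactly the extreme form factors.

The known results fit into this description as follows. The family of [5, 6] is $g=\cosh^{-2\gamma}\frac r2$ with $\gamma\ge3/2$. The case $\gamma=3/2$ is $g_0$. For $\gamma>3/2$, the right side of Eq. (9) is proportional to $(1-4\partial_r^2)\cosh^{3-2\gamma}\frac r2$, so that

$$
d\mu\propto(1+4a^2)\,\big|\Gamma(\gamma-\tfrac32+ia)\big|^2\,da.
$$

Thus only one member of that family is extreme. The bound $|g|\le g_0$ of [8] follows from $|\cos a\theta|\le1$ in Eq. (5).

## 3 Modified uncertainty relation

As in the Galilean theory, $l_0$ is defined by the curvature of the kernel at zero momentum transfer, $g=1-\frac12l_0^2r^2+\dots$. Expanding Eq. (5) gives $g_a=1-(\frac38+\frac{a^2}6)r^2+O(r^4)$, so

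$$
l_0^2=\lambda^2\Big(\frac34+\frac13\int a^2\,d\mu(a)\Big)\ \ge\ \frac34\lambda^2. \tag{10}
$$

Equality holds only for $g=g_0$. For causal kernels the inequality can also be read off from the bound of [8]. It now applies to every observable satisfying (P1)–(P3).

De Rosa and Moretti [9] showed that a POVM with a causal kernel has the Newton–Wigner operator as its first moment and obeys a generalized Heisenberg inequality. Equation (8) gives the correction explicitly, for all states and all $\mu$. In Appendix C we find

$$
(\Delta x_j)^2=(\Delta x_j)^2_{\rm NW}+\Big\langle l_0^2\,(1-v_j^2)-\frac{v_j^2}{4E^2}\Big\rangle, \tag{11}
$$

where $\mathbf v=\mathbf p/E$ and the brackets denote the average over $|\phi|^2$. If $l_0$ is infinite, so is the variance in every state. We therefore take $l_0$ finite in this section.

For slow particles the last term of Eq. (11) tends to $l_0^2$, which gives back Eq. (2). For a particle moving fast along the $j$-th axis it tends to zero. Equation (2) is then violated, and no minimal length survives along a single axis. This agrees with the Lorentz contraction found in [13].

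The two transverse directions do not contract. Put $(\Delta x)^2=\sum_j(\Delta x_j)^2$ and $(\Delta p)^2=\sum_j(\Delta p_j)^2$. Summing Eq. (11) and using $1-v^2=1/E^2$, we obtain

$$
(\Delta x)^2=(\Delta x)^2_{\rm NW}+2l_0^2+\Big\langle\frac{l_0^2-v^2/4}{E^2}\Big\rangle. \tag{12}
$$

The last term is strictly positive by Eq. (10). Together with the ordinary inequality $(\Delta x)_{\rm NW}\,\Delta p\ge3/2$, this gives, for finite $\Delta p$,

$$
\Delta x\,\Delta p>\sqrt{\frac{9\hbar^2}4+2l_0^2(\Delta p)^2}\ \ge\ \frac{3\hbar}2\sqrt{1+\frac23\Big(\frac{\Delta p}{mc}\Big)^2}. \tag{13}
$$

The first bound is sharp for every $\mu$ and every value of $\Delta p$. To see this, take an isotropic Gaussian $\phi$ of the given width and send its mean momentum to infinity. The Gaussian saturates the ordinary inequality, and the last term of Eq. (12) tends to zero. The second bound contains no free parameter and is sharp for $g=g_0$. In particular,

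$$
\inf_\psi\Delta x=\sqrt2\,l_0\ \ge\ \sqrt{\tfrac32}\;\frac\hbar{mc}. \tag{14}
$$

## 4 Single particle in a small region

A lower bound on the variance does not by itself prevent sharp localization, since a small distant tail could supply the variance. We now exclude this possibility. For a Borel set $\Omega$ in the hyperplane $t=0$, let $\mathcal A(\Omega)$ be the supremum of the areas of its orthogonal projections onto planes. Then, for every $\mu$ and every normalized state,

$$
\langle\psi|\hat Q(\Omega)|\psi\rangle\le\frac2\pi\,\frac{\mathcal A(\Omega)}{\lambda^2}. \tag{15}
$$

It suffices to prove this for $\psi\in\mathcal D$. Fix $\boldsymbol\omega$ and $a$ in Eq. (7), and split vectors into parts parallel and perpendicular to $\boldsymbol\omega$, so that $n\cdot p=E-p_\parallel$. We apply Plancherel's theorem in $x_\parallel$ and the Cauchy–Schwarz inequality in $\mathbf p_\perp$. For every $\mathbf x_\perp$ this gives

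$$
\int|\Phi_{\omega,a}|^2\,dx_\parallel\le\int\frac{dp_\parallel}{(2\pi)^2}\left[\int\frac{|\phi|^2\,d^2p_\perp}{(E-p_\parallel)^{3/2}}\right]\left[\int\frac{d^2p_\perp}{E\,(E-p_\parallel)^{3/2}}\right].
$$

At fixed $p_\parallel$ we have $d^2p_\perp/E=2\pi\,dE$ after the angular integration. The second bracket therefore equals $4\pi\big(\sqrt{1+p_\parallel^2}+p_\parallel\big)^{1/2}$. Since $\sqrt{1+p_\parallel^2}\le E$, we obtain

$$
\int|\Phi_{\omega,a}|^2\,dx_\parallel\le\frac1\pi\Big\langle\frac{(E+p_\parallel)^{1/2}}{(E-p_\parallel)^{3/2}}\Big\rangle. \tag{16}
$$

Integrating over the projection of $\Omega$ multiplies this by at most $\mathcal A(\Omega)$. It remains to average over $\boldsymbol\omega$. With $P=|\mathbf p|$, the average is

$$
\frac1{2P}\int_{-P}^{P}\frac{(E+z)^{1/2}}{(E-z)^{3/2}}\,dz
=\frac1{2P}\left[2\sqrt{\frac{E+z}{E-z}}-\arcsin\frac zE\right]_{-P}^{P}
=2-\frac{\arctan P}{P}<2.
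$$

This proves Eq. (15).

For an open ball $B_R$ of radius $R$ we have $\mathcal A=\pi R^2$. For $g=g_0$ there is also a matching lower bound:

$$
1-\Big(1+\frac{2R}\lambda\Big)e^{-2R/\lambda}\ \le\ \sup_\psi\,\langle\psi|\hat Q(B_R)|\psi\rangle\ \le\ \frac{2R^2}{\lambda^2}. \tag{17}
$$

To prove it, take $\phi(\mathbf p)=\phi_0(\mathbf p-P\mathbf e_3)$ with $\phi_0$ smooth and compactly supported. By Eq. (3), the characteristic function of the position distribution is

$$
\int\rho\,e^{-i\mathbf q\cdot\mathbf x}\,d^3x=\int\frac{E_p+E_k}{2\sqrt{E_pE_k}}\,g_0(p\cdot k)\,\phi(\mathbf p)\phi^*(\mathbf k)\,d^3k,\qquad \mathbf p=\mathbf k+\mathbf q.
$$

As $P\to\infty$, the energy factor tends to 1 and $p\cdot k\to1+q_\perp^2/2$. Hence $g_0\to(1+q_\perp^2/4)^{-3/2}$, which is the characteristic function of the density $\frac2\pi e^{-2|\mathbf x_\perp|}$ on the plane $x_3=0$. By Lévy's continuity theorem, $\rho$ converges weakly to this planar distribution convolved with $|\mathcal F\phi_0|^2$. By rescaling $\phi_0$, we can make the latter as concentrated at the origin as we wish. The supremum is therefore at least $\int_0^R4b\,e^{-2b}\,db$, which is the left side of Eq. (17).

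The two sides of Eq. (17) agree to leading order as $R\to0$. The constant in Eq. (15) is therefore optimal, and so is the scaling with area. For $R<\lambda/\sqrt2$, no observable satisfying (P1)–(P3) admits states that are even approximately confined to $B_R$.

## 5 Non-relativistic limit

Let $\alpha$ be any probability measure in Eq. (1), and let $\mu$ be its image under $a=\varrho/\lambda$. We keep $m$, $\mathbf p$ and $\mathbf k$ fixed and let $c\to\infty$. Then $r\to0$ and $r/\lambda\to|\mathbf p-\mathbf k|/\hbar$. The first form of Eq. (5) gives

$$
g_a(\cosh r)=\frac{\sin ar}{ar}+O(r^2)
$$

uniformly in $a$. Also $(E_p+E_k)/2\sqrt{E_pE_k}\to1$. By dominated convergence, the kernel of our density tends to the kernel $f$ of Eq. (1).

Every Galilean model of [3] is therefore the limit of a relativistic one, and both families are labelled by the distribution of a radius $\varrho$. The Galilean length is $l_{0,\rm Gal}^2=\frac13\int\varrho^2d\alpha$, so Eq. (10) becomes

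$$
l_0^2=l_{0,\rm Gal}^2+\frac{3\hbar^2}{4m^2c^2}. \tag{18}
$$

Ordinary quantum mechanics has $\alpha$ concentrated at zero and corresponds to $g_0$.

Equation (18) complements the upper bounds of [3]. From hydrogen spectroscopy, that work obtains $l_0\le2.8\times10^{16}\,l_P\approx4.5\times10^{-19}$ m for the electron and the proton. These particles have spin $1/2$, so there is no conflict with our result. A spinless particle, however, can have so small an $l_0$ only if $mc^2\gtrsim380$ GeV. For a free helium-4 nucleus in its ground state, Eq. (10) requires $l_0\gtrsim4.6\times10^{-17}$ m. Under (P1)–(P3), $l_0$ therefore cannot be a single constant, common to all particles, that meets the hydrogen bound.

## 6 Summary and outlook

We have determined all position observables of a massive spinless particle that are Poincaré covariant and normalized on bent surfaces of simultaneity. A conserved current necessarily exists, and its form factor is a unique mixture of the functions (5). This is the relativistic counterpart of the Schoenberg representation (1). It makes a nonzero minimal length compulsory, and it yields the sharp relation (13) and the area bound (15).

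The assumptions matter. The Newton–Wigner observable satisfies (P1) and (P2) and has no minimal length, so (P3) cannot be dropped. The observables built from the stress-energy tensor [9, 14] extend to bent surfaces only after an extra timelike vector is chosen, and they lie outside our classification. Spin also matters, since positive-energy Dirac wave functions can have arbitrarily small position uncertainty [15, 16].

We have treated only free particles of spin zero. Higher spins and interactions remain open. So does the question of whether (P3) can be replaced by a causality condition involving hyperplanes alone.

## Appendix A: Derivation of the probability current

### A.1 Existence of a density

We use the following known result [17]. Consider a normalized POVM on $\mathbb R^3$ that acts in $L^2(d^3p)$ and is covariant under translations. Then there is a measurable field of unit vectors $e(\mathbf p)$, in a separable Hilbert space, such that the probability density in the state $\phi$ is $\|\mathcal F[e\phi](\mathbf x)\|^2$.

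Apply this to the hyperplane $t=0$. Let $u$ be a future unit timelike vector, and let $\Lambda_u$ be the pure boost taking $(1,\mathbf 0)$ to $u$. By (P2), the density per unit proper volume at $x$, on the hyperplane through $x$ with normal $u$, is

$$
\rho_\psi(x,u)=\left\|\int\frac{\sqrt{u\cdot p}\;e(\Lambda_u^{-1}p)\,\psi(p)\,e^{-ip\cdot x}}{(2\pi)^{3/2}}\,\frac{d^3p}{E_p}\right\|^2. \tag{A1}
$$

For $\psi\in\mathcal D$ this is smooth in $x$. It is also jointly continuous in $(x,u)$, as the change of variables $p\to\Lambda_up$ and dominated convergence show. A continuous density is unique, so (P2) gives

$$
\rho_{U(h)\psi}(hx,\Lambda u)=\rho_\psi(x,u)\qquad\text{for } h=(b,\Lambda). \tag{A2}
$$

### A.2 Linearity in the normal

We adapt Cauchy's tetrahedron argument from continuum mechanics. A hyperplane of slope $\mathbf s$, with $|\mathbf s|<1$, has normal $u_{\mathbf s}=(1,\mathbf s)/\sqrt{1-s^2}$. Its density with respect to $d^3x$ is

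$$
\bar\rho(x,\mathbf s)=\sqrt{1-s^2}\,\rho_\psi(x,u_{\mathbf s}).
$$

By translation we may work at $x=0$. Let $\mathbf s_1,\dots,\mathbf s_4$ be the vertices of a nondegenerate tetrahedron in the open unit ball, and let $\mathbf s_0$ be an interior point of it. Consider the surface

$$
\tau_\varepsilon(\mathbf x)=\mathbf s_0\cdot\mathbf x+\max\Big\{0,\ \varepsilon+\min_i\,(\mathbf s_i-\mathbf s_0)\cdot\mathbf x\Big\}.
$$

The second term is a tent over $\varepsilon S$, where $S=\{\mathbf x:(\mathbf s_i-\mathbf s_0)\cdot\mathbf x\ge-1\text{ for all }i\}$ is a bounded tetrahedron. Divide $S$ into the four parts $S_i$ on which the $i$-th term attains the minimum. Over $\varepsilon S_i$ the surface has slope $\mathbf s_i$.

By (P1) and (P3), the four faces of the tent together carry the same probability as its base. Dividing by $\varepsilon^3|S|$ and letting $\varepsilon\to0$, we get

$$
\bar\rho(0,\mathbf s_0)=\sum_i\kappa_i\,\bar\rho(0,\mathbf s_i),\qquad\kappa_i=|S_i|/|S|.
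$$

The gradient of the compactly supported tent integrates to zero, so $\sum_i\kappa_i\mathbf s_i=\mathbf s_0$. The $\kappa_i$ are thus the barycentric coordinates of $\mathbf s_0$. It follows that $\bar\rho(0,\cdot)$ is affine inside every such tetrahedron, and hence on the whole ball. Equivalently,

$$
\rho_\psi(x,u)=u\cdot J(x)
$$

for some $J(x)$.

The components of $J$ are linear combinations of the densities (A1) for four fixed normals, so they are smooth in $x$. By Eq. (A2), $J$ transforms as a vector field. The equality of probabilities above now says that no net flux leaves the four-simplex enclosed by the tent and its base. Letting $\varepsilon\to0$ in the divergence theorem gives $\partial_\nu J^\nu=0$.

### A.3 Form of the current

By Eq. (A1), $J$ has the form (3) with $\frac12(p+k)\,g$ replaced by a locally bounded measurable Hermitian kernel $j(p,k)$. This kernel is unique almost everywhere. Covariance gives $j(\Lambda p,\Lambda k)=\Lambda j(p,k)$ almost everywhere, for each $\Lambda$.

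Write a pair of distinct momenta as $(\Lambda p_r,\Lambda k_r)$, where $p_r,k_r=(\cosh\frac r2,\pm\sinh\frac r2\,\mathbf e_3)$. The function $\Lambda^{-1}j(\Lambda p_r,\Lambda k_r)$ is invariant, almost everywhere, under each left translation of $\Lambda$. By Fubini's theorem it equals almost everywhere a vector depending only on $r$. Replacing $\Lambda$ by its product with a rotation about $\mathbf e_3$ shows that this vector is invariant under such rotations. It therefore lies in the span of $p_r$ and $k_r$, and

$$
j(p,k)=\tfrac12(p+k)\,g(p\cdot k)+(p-k)\,\tilde g(p\cdot k).
$$

This is the decomposition used in [5]. Conservation gives $(p-k)\cdot j=0$, so $\tilde g=0$. Hermiticity then makes $g$ real. Finally, Eq. (A1) with $u=(1,\mathbf 0)$ gives $|j^0|\le\sqrt{E_pE_k}$, so $|g|\le1$ almost everywhere.

## Appendix B: Determination of the kernel $g$

We start from positivity along a null direction, which was also used in [13], and integrate out the two transverse variables. This integration is the Abel transform of hyperbolic geometry [12]. It leads to a positive-definite function of one variable, as in the one-dimensional problem of [8]. We keep a regulator because $g$ is not yet known to be integrable.

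### B.1 A kernel on the line

Since $u\cdot J(0)\ge0$ for all future timelike $u$, we also have $n\cdot J(0)\ge0$ for $n=(1,0,0,1)$. Introduce coordinates $(s,\mathbf b)\in\mathbb R\times\mathbb R^2$ by $n\cdot p=e^s$ and $\mathbf p_\perp=e^s\mathbf b$, and use primes for $k$. Then $d^3p/E_p=e^{2s}ds\,d^2b$, and

$$
p\cdot k=\cosh(s-s')+\tfrac12e^{s+s'}|\mathbf b-\mathbf b'|^2,\qquad
\tfrac12\,n\cdot(p+k)=e^{(s+s')/2}\cosh\tfrac{s-s'}2.
$$

Take $\psi=\eta(s)\,e^{-|\mathbf b|^2}$ with $\eta$ continuous and compactly supported. Positivity extends to such $\psi$ by dominated convergence, since $g$ is bounded. We integrate over $\mathbf b$ and $\mathbf b'$, substitute $y=\frac12e^{s+s'}|\mathbf b-\mathbf b'|^2$, and absorb powers of $e^s$ into $\eta$. The result is $\int L(s,s')\,\eta(s)\eta^*(s')\,ds\,ds'\ge0$, where

$$
L(s,s')=\cosh\tfrac{s-s'}2\;A\big(\cosh(s-s'),\,s+s'\big),\qquad
A(t,\sigma)=\int_0^\infty g(t+y)\,e^{-ye^{-\sigma}}dy.
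$$

The kernel $L$ is continuous, so every finite matrix $L(s_i,s_j)$ is positive semidefinite.

Put $B(\sigma)=A(1,\sigma)=L(\frac\sigma2,\frac\sigma2)$. Then $0\le B(\sigma)\le e^\sigma$, and

$$
A(t,\sigma)=e^{(t-1)e^{-\sigma}}\Big[B(\sigma)-\int_1^tg(y)\,e^{-(y-1)e^{-\sigma}}dy\Big]. \tag{B1}
$$

### B.2 Removal of the regulator

We first show that $B<24$ everywhere. Fix $r_*>0$ by $\cosh\frac{r_*}2=2$, so that $\cosh r_*=7$. If $B(\sigma)\ge24$, then Eq. (B1) and $|g|\le1$ give

$$
A(7,\sigma)\ge B(\sigma)-6\ge\tfrac34B(\sigma).
$$

The $2\times2$ minor of $L$ at the points $(\sigma\pm r_*)/2$ then yields

$$
B(\sigma+r_*)\,B(\sigma-r_*)\ge4A(7,\sigma)^2\ge\tfrac94B(\sigma)^2. \tag{B2}
$$

Suppose that $B$ reaches 24. Let $\sigma_0$ be the first point where it does, and put $B_j=B(\sigma_0+jr_*)$. Then $B_{-1}<B_0$, and $B_{-1}>0$ by Eq. (B2). Induction on Eq. (B2) gives $B_{j+1}/B_j\ge(9/4)^{j+1}$ for $j\ge0$. Hence $B_j\ge24\,(9/4)^{j(j+1)/2}$, which contradicts $B(\sigma)\le e^\sigma$ for large $j$.

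Since $B$ is bounded, there is a sequence $N\to\infty$ along which $N^{-1}\int_0^NB\,d\sigma$ converges to some $C$. Boundedness and Eq. (B1) also give

$$
A(t,\sigma)-B(\sigma)\to-\int_1^tg(y)\,dy\qquad(\sigma\to\infty).
$$

Now average the positive semidefinite kernels $L(s+\frac\xi2,s'+\frac\xi2)$ over $0\le\xi\le N$. Shifting the interval by $s+s'$ changes the average of $B$ only by $O(1/N)$. The averages therefore converge pointwise to $F(s-s')$, where

$$
F(r)=\cosh\tfrac r2\,\Big[C-\int_1^{\cosh r}g(y)\,dy\Big]. \tag{B3}
$$

Thus $F$ is a continuous, real, even, positive-definite function.

### B.3 The spectral measure

By Bochner's theorem, $F(r)=\int_0^\infty\cos(ar)\,d\tilde\mu(a)$ for a finite positive measure $\tilde\mu$. Since $g$ is bounded, $F(0)-F(r)=O(r^2)$. Fatou's lemma then gives $\int a^2d\tilde\mu<\infty$, so we may differentiate under the integral.

Divide Eq. (B3) by $\cosh\frac r2$ and differentiate. For almost every $r>0$,

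$$
g(\cosh r)\sinh r=\int\frac{a\cosh\frac r2\sin ar+\frac12\sinh\frac r2\cos ar}{\cosh^2\frac r2}\,d\tilde\mu(a)
=\sinh r\int g_a(\cosh r)\,\big(a^2+\tfrac14\big)\,d\tilde\mu(a).
$$

This is Eq. (4), with the finite measure $d\mu=(a^2+\frac14)\,d\tilde\mu$. By Eq. (8), the total probability in a normalized state equals the total mass of $\mu$. Hence (P1) makes $\mu$ a probability measure, which completes the proof of the result stated in Section 2.

## Appendix C: Second moments

Fix $\xi\in\mathbb R$, and put $\partial=\partial/\partial p_j$, $D=i\partial-\xi$ and $\vartheta=\ln(n\cdot p)$. By Eq. (8) and Plancherel's theorem,

$$
\int(x_j-\xi)^2\rho\,d^3x=\int_{\mathbb R}d\mu(a)\int d\omega\int\big|D\big(\sqrt{w_\omega}\,e^{ia\vartheta}\phi\big)\big|^2d^3p.
$$

The multiplier $\sqrt{w_\omega}\,e^{ia\vartheta}$ is smooth and nowhere zero. If $\partial\phi$ is not locally square integrable, both this moment and the Newton–Wigner moment are therefore infinite.

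Otherwise we expand the square at each $\mathbf p$. The terms linear in $a$ cancel between $a$ and $-a$. The remaining cross term contains $\int\sqrt{w_\omega}\,\partial\sqrt{w_\omega}\,d\omega$, which vanishes because $\int w_\omega\,d\omega=1$. All surviving terms are nonnegative, and Tonelli's theorem gives

$$
\int(x_j-\xi)^2\rho\,d^3x=\int|D\phi|^2d^3p+\Big\langle\int M_a\,d\mu(a)\Big\rangle, \tag{C1}
$$

$$
M_a=\int\Big[\big(\partial\sqrt{w_\omega}\big)^2+a^2w_\omega(\partial\vartheta)^2\Big]d\omega.
$$

The time component of Eq. (6) reads

$$
\int\sqrt{w_\omega(\mathbf p)\,w_\omega(\mathbf k)}\,\cos\big(a\vartheta(\mathbf p)-a\vartheta(\mathbf k)\big)\,d\omega=\cosh\Big(\tfrac12\ln\frac{E_p}{E_k}\Big)\,g_a(p\cdot k).
$$

Apply $\partial^2/\partial p_j\partial k_j$ to both sides and set $\mathbf k=\mathbf p$. The left side gives $M_a$. On the right, both factors equal 1 and have vanishing first derivatives at $\mathbf k=\mathbf p$. The first factor contributes $-v_j^2/4E^2$. The second contributes $g_a'(1)\,(v_j^2-1)$, where $g_a'(1)=-(\frac34+\frac{a^2}3)$. Hence

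$$
M_a=\Big(\frac34+\frac{a^2}3\Big)(1-v_j^2)-\frac{v_j^2}{4E^2}.
$$

The first term on the right of Eq. (C1) is the Newton–Wigner second moment about $\xi$, and the second term does not depend on $\xi$. Minimizing over $\xi$ and using Eq. (10) gives Eq. (11).
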